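\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\bV}{\overline V}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Stingray duos and two-generated special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d=e_1+e_2\ge3$ with $1\le e_2\le e_1$. Glasby, Niemeyer and Praeger found the proportion $P(e_1,e_2)$ of $(e_1,e_2)$-stingray duos in $\GL_d(q)$ that generate an irreducible subgroup. They conjectured that the proportion generating a group that contains $\SL_d(q)$ differs from $P(e_1,e_2)$ by $O(q^{-ce_1e_2})$ for some $c>0$. We prove this conjecture and find the best exponents. The difference is $O(q^{-e_1e_2+(d-1)/2})$ in every pair of conjugacy classes, and $O(q^{-e_1e_2})$ over the whole of $\GL_d(q)$. No condition is placed on $q$ or on the orders of the elements. For $d\ge40$ and $e_2\ge2$, the proportion of generating duos exceeds $\prod_{i=1}^{e_2}(1-q^{-i})$, and does so by less than $q^{-e_1}/(q-1)$.
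\end{abstract}

\section{Introduction}\label{S:intro}

Let $V=(\F_q)^d$, where $d=e_1+e_2$ and $1\le e_2\le e_1$. We call $g\in\GL(V)$ an \emph{$e$-stingray element} if $U=V(g-1)$ has dimension $e$ and the action of $g$ on $U$ is irreducible and non-trivial. An \emph{$(e_1,e_2)$-stingray duo}, or briefly a \emph{duo}, is a pair $(g_1,g_2)$ in which $g_i$ is an $e_i$-stingray element and $V=V(g_1-1)\oplus V(g_2-1)$. The duo is \emph{irreducible} if $\langle g_1,g_2\rangle$ is irreducible, and \emph{generating} if $\langle g_1,g_2\rangle\ge\SL(V)$. Put
\[
\omega(e)=\prod_{i=1}^e(1-q^{-i}),\qquad \omega(0)=1.
\]

Let $\cC_i$ be a $\GL(V)$-conjugacy class of $e_i$-stingray elements. Glasby, Niemeyer and Praeger \cite{GNP} showed that the proportion of duos in $\cC_1\times\cC_2$ that are irreducible is a number $P(e_1,e_2)$ independent of the classes. They gave a formula for it, and proved that
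\begin{equation}\label{E:old}
1-q^{-1}-q^{-2}<P(e_1,e_2)<1-q^{-1}-q^{-2}+2q^{-3}-2q^{-5}\qquad\text{for $e_2\ge2$.}
\end{equation}
Recognition algorithms need the smaller proportion $\rho(\cC_1,\cC_2)$ of duos in $\cC_1\times\cC_2$ that are generating. We show that their formula gives this proportion too, with a very small error.

\begin{theorem}\label{TT:class}
There is an absolute constant $C$ such that, for all $q$, all $d=e_1+e_2\ge3$ and all classes $\cC_1,\cC_2$ as above,
\[
0\le P(e_1,e_2)-\rho(\cC_1,\cC_2)\le C\,q^{-e_1e_2+(d-1)/2}.
\]
For $d\ge40$ this holds with $C=3$.
\end{theorem}

Since $e_1e_2\ge d-1$, the error is at most $Cq^{-e_1e_2/2}$. This proves the conjecture, made in the introduction of \cite{GNP}, that it is $O(q^{-ce_1e_2})$ for some $c>0$. The case $d=2$ must be excluded: for odd $q$, two reflections generate a dihedral group, which is usually irreducible.

The error is smaller still when the classes vary. For $\SL_d(q)\le G\le\GL_d(q)$, let $\rho(G)$ be the proportion of duos in $G\times G$ that are generating. Whenever we write $\rho(G)$ we assume that $G\times G$ contains a duo.

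\begin{theorem}\label{TT:group}
There is an absolute constant $C'$ such that, for all $q$, all $d=e_1+e_2\ge3$ and all such $G$,
\[
0\le P(e_1,e_2)-\rho(G)\le C'\,|\GL_d(q):G|\,q^{-e_1e_2}.
\]
\end{theorem}

Next we sharpen \eqref{E:old} in large dimension, and at the same time extend it to generating duos. Recall that $\omega(e)>1-q^{-1}-q^{-2}$ for all $e$, by \cite[Lemma~3.5]{NP}.

\begin{theorem}\label{TT:bounds}
Suppose that $d\ge40$ and $e_2\ge2$, and let $\rho$ be $\rho(\cC_1,\cC_2)$ or $\rho(G)$. Then
\[
\omega(e_2)<\rho\le P(e_1,e_2)<\omega(e_2)+\frac{q^{-e_1}}{q-1}.
\]
\end{theorem}

The exponents in Theorems~\ref{TT:class} and~\ref{TT:group} cannot be improved in general.

\begin{theorem}\label{TT:sharp}
\begin{enumerate}[{\rm(a)}]
\item If $e_1,e_2$ are even, then $P(e_1,e_2)-\rho(\cC_1,\cC_2)>\frac14q^{-e_1e_2}$ for all $\cC_1,\cC_2$. Hence $P(e_1,e_2)-\rho(G)>\frac14q^{-e_1e_2}$ as well.
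\item Suppose that $d\ge40$, that $e_1,e_2$ are odd, and that $q=q_0^2$. If the characteristic polynomials of $\cC_1,\cC_2$ lie in $\F_{q_0}[t]$, then $P(e_1,e_2)-\rho(\cC_1,\cC_2)>\frac17q^{-e_1e_2+(d-1)/2}$.
\end{enumerate}
\end{theorem}

The closest earlier results concern \emph{ppd} stingray elements, whose order is divisible by a primitive prime divisor of $q^{e}-1$. For two conjugate such elements, so that $e_1=e_2$, Praeger, Seress and Yal\c{c}\i nkaya \cite[Theorem~6]{PSY} obtained the error term $O(q^{-d^2/4+d/2+2})$. For unequal dimensions the best result known to us is the recent theorem of Glasby, Niemeyer and Praeger \cite[Theorem~1.3]{GNP26}. For ppd classes with $e_2\ge2$ and $d>8$, it gives the error term $\kappa q^{-d+3}$, where $\kappa=0.11$ if $q=2$ and $\kappa=0.06$ otherwise. Theorem~\ref{TT:class} replaces $d-3$ by $e_1e_2-(d-1)/2$. This is at least $(3d-7)/2$ when $e_2\ge2$, and is quadratic in $d$ when $e_1$ and $e_2$ are comparable. It also removes the ppd hypothesis and covers $e_2=1$. On the other hand, \cite{PSY,GNP26} also treat the other classical groups, which we do not consider, and we have not computed $C$ for $d<40$.

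Like those papers, and like Kantor and Lubotzky \cite{KLub}, we sum over the maximal subgroups given by Aschbacher's theorem, and we rely on the classification of finite simple groups. We do not use any classification of groups containing ppd elements. Instead we exploit the fact that a stingray element has at most one repeated eigenvalue.

In Section~\ref{S:sting} we describe duos by pairs of matrices, following \cite{GNP}, and in Section~\ref{S:P} we estimate $P(e_1,e_2)$. Section~\ref{S:struct} counts the duos that preserve a field structure or a form; these give the main error terms. Section~\ref{S:exc} shows that the remaining irreducible non-generating duos lie in few conjugacy classes. The theorems are proved in Section~\ref{S:proofs}, and Section~\ref{S:comp} records a consequence for computation.

\section{Stingray duos and pairs of matrices}\label{S:sting}

From now on $d\ge3$, so $e_1\ge2$. Let $p$ be the characteristic of $\F_q$, let $Z$ be the group of scalars in $\GL(V)$, and put $\bV=V\otimes\overline{\F}_q$. All implied constants are absolute. Set
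\[
N=2e_1e_2-d+1,\qquad\text{so that}\quad N\ge e_1e_2\ge d-1.
\]
The bound in Theorem~\ref{TT:class} is then $Cq^{-N/2}$.

An $e$-stingray element $g$ has characteristic polynomial $f(t)(t-1)^{d-e}$, where $f\ne t,t-1$ is irreducible of degree $e$. Moreover $V=V(g-1)\oplus\ker(g-1)$, and $f$ determines the conjugacy class of $g$.

\begin{lemma}\label{L:eig}
Let $g$ be an $e$-stingray element with $e<d$.
\begin{enumerate}[{\rm(a)}]
\item The order of $g$ is prime to $p$. Its eigenvalues other than $1$ are simple, and all have the same multiplicative order.
\item The only eigenvalue of $g$ that lies in $\F_q$ and has multiplicity $d-e$ is $1$. In particular, $g$ is the only $e$-stingray element in $gZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots of $f$ are distinct and Galois conjugate, which gives (a). One of them lies in $\F_q$ only if $e=1$, and then its multiplicity is $1<d-e$. This gives (b).
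\end{proof}

Let $f_i$ be the polynomial belonging to $\cC_i$, and let $\theta_i\in\F_{q^{e_i}}$ be a root of $f_i$. Fix a decomposition $V=U_1\oplus U_2$, and fix $h_i\in\GL(U_i)$ with characteristic polynomial $f_i$. The centraliser of $h_i$ in $\mathrm{End}(U_i)$ is the field $K_i=\F_q[h_i]\cong\F_{q^{e_i}}$. Given linear maps $A\colon U_2\to U_1$ and $B\colon U_1\to U_2$, put
\[
F_1=\{uA+u\mid u\in U_2\},\qquad F_2=\{u+uB\mid u\in U_1\}.
\]
Let $g_i$ act as $h_i$ on $U_i$ and trivially on $F_i$. We call the resulting $q^{2e_1e_2}$ duos \emph{standard}, and we write $H=\langle g_1,g_2\rangle$. By the \emph{share} of a conjugation-invariant set of duos we mean the proportion of the duos in $\cC_1\times\cC_2$ that belong to it.

\begin{lemma}\label{L:std}
\begin{enumerate}[{\rm(a)}]
\item The number of duos in $\cC_1\times\cC_2$ depends only on $q,e_1,e_2$. Every share may be computed among the standard duos.
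\item A single $\GL(V)$-conjugacy class of duos has share less than $2q^{-N}$.
\item A standard duo is irreducible if and only if $A\ne0$, $B\ne0$ and $1-AB$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\GL(V)$ is transitive on the possible tuples $(U_1,h_1,U_2,h_2)$, with stabiliser $T=K_1^\times\times K_2^\times$. Each tuple arises from exactly $q^{2e_1e_2}$ duos. This proves (a). Conjugate standard duos are conjugate under $T$, and $Z$ acts trivially. As $|T/Z|<q^d/(q-1)\le2q^{d-1}$, part (b) follows. By \cite[Lemma~3.5]{GNP}, the duo is irreducible exactly when $F_1\ne U_2$, $F_2\ne U_1$ and $F_1\cap F_2=0$. These are the conditions in (c).
\end{proof}

\section{Upper and lower bounds for $P(e_1,e_2)$}\label{S:P}

\begin{proposition}\label{P:P}
We have
\[
\omega(e_2)\frac{q^{-e_1}}{q-1}-2q^{-e_1e_2}<P(e_1,e_2)-\omega(e_2)<\frac{q^{-e_1}}{q-1}.
\]
\end{proposition}

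\begin{proof}
Choose $A$ and $B$ uniformly, and let $k$ be the rank of $A$. In suitable bases $A=\left(\begin{smallmatrix}I_k&0\\0&0\end{smallmatrix}\right)$. Then $1-AB$ is invertible exactly when $I_k-B_{11}$ is, where $B_{11}$ is the leading $k\times k$ block of $B$. Given $A$, this has probability $\omega(k)$, as observed in \cite[Section~4]{GNP}. Removing the pairs with $A=0$ or $B=0$ gives
\[
P(e_1,e_2)=\mathbb E\,\omega(k)-2q^{-e_1e_2}+q^{-2e_1e_2}.
\]
Now $\omega(k)-\omega(e_2)=\sum_{j=k+1}^{e_2}\omega(j-1)q^{-j}$. This lies between $\omega(e_2-1)s$ and $s$, where
\[
s=\sum_{j=k+1}^{e_2}q^{-j}=\frac{q^{-e_2}(q^{e_2-k}-1)}{q-1}.
\]
The number $q^{e_2-k}-1$ counts the non-zero vectors in $\ker A$, so its mean is $(q^{e_2}-1)q^{-e_1}$. Thus $\mathbb E\,s=(1-q^{-e_2})q^{-e_1}/(q-1)$, and both bounds follow.
\end{proof}

\section{Duos that preserve a field structure or a form}\label{S:struct}

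An \emph{$\F_{q_0}$-structure} on $V$ is the $\F_{q_0}$-span of a basis of $V$. We call a duo \emph{structured} if at least one of the following holds:
\begin{enumerate}[(i)]
\item $H$ centralises a field $E\subseteq\mathrm{End}(V)$ of prime degree over $\F_q$;
\item $H$ leaves invariant an $\F_{q_0}$-structure, where $q=q_0^r$ and $r$ is prime;
\item $H$ preserves a non-degenerate symmetric, alternating or hermitian form.
\end{enumerate}
An irreducible duo that does not satisfy (i) is absolutely irreducible.

\begin{lemma}\label{L:ext}
The duos satisfying {\rm(i)} have share at most $3q^{-e_1e_2}$.
\end{lemma}

\begin{proof}
Let $r=|E:\F_q|$. The field $E$ preserves $U_i$ and $F_i$, and restriction to $U_i$ embeds it in $K_i$. So $r$ divides $e_1$ and $e_2$, and $E$ is the graph of one of the $r$ isomorphisms over $\F_q$ between the subfields of degree $r$ in $K_1$ and $K_2$. The maps $A,B$ are $E$-linear, which leaves $q^{2e_1e_2/r}$ pairs $(A,B)$. Hence the share is at most $\sum_r rq^{-2e_1e_2(1-1/r)}$. The prime $2$ contributes at most $2q^{-e_1e_2}$. Odd primes occur only if $e_2\ge3$, and their sum is at most $e_2$. They therefore contribute at most $e_2q^{-4e_1e_2/3}<q^{-e_1e_2}$.
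\end{proof}

\begin{lemma}\label{L:sub}
Let $q=q_0^r$ with $r$ prime. The duos leaving invariant an $\F_{q_0}$-structure have share at most $\frac43q^{-(1-1/r)N}$. There are none unless $r\nmid e_i$ and $\theta_i^{q_0^{e_i}-1}=1$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $V_0$ be an invariant structure. Then $V_0(g_i-1)$ is an $h_i$-invariant $\F_{q_0}$-structure on $U_i$, so $f_i\in\F_{q_0}[t]$. Since $f_i$ is irreducible over $\F_q$, the stated conditions hold. Also $V_0(g_i-1)$ is a one-dimensional subspace of $U_i$ over the field $\F_{q_0}[h_i]$ of order $q_0^{e_i}$, and $V_0=V_0(g_1-1)\oplus V_0(g_2-1)$. So, up to scalar multiples, the number of possibilities for $V_0$ is
\begin{equation}\label{E:V0}
\frac{q^{e_1}-1}{q_0^{e_1}-1}\cdot\frac{(q^{e_2}-1)/(q-1)}{(q_0^{e_2}-1)/(q_0-1)}\le\frac43\Big(\frac q{q_0}\Big)^{e_1}\Big(\frac q{q_0}\Big)^{e_2-1}.
\end{equation}
The maps $A,B$ must be defined over $V_0$, which leaves $q_0^{2e_1e_2}$ pairs. The share is therefore at most $\frac43(q_0/q)^N$.
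\end{proof}

\begin{lemma}\label{L:form}
\begin{enumerate}[{\rm(a)}]
\item The duos preserving a non-degenerate hermitian form have share at most $2q^{-N/2}$. There are none unless $q=q_0^2$, each $e_i$ is odd, and $\theta_i^{q_0^{e_i}+1}=1$.
\item The duos preserving a non-degenerate symmetric or alternating form have share at most $2q^{-N/2}$, and at most $4q^{-(N+1)/2}$ if $e_2>1$. There are none unless, for each $i$ with $e_i>1$, the integer $e_i$ is even and $\theta_i^{q^{e_i/2}+1}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be an invariant form, with $\beta(v,u)^\sigma=\varepsilon\beta(u,v)$. Here $\sigma$ has order $2$ and $\varepsilon=1$ in (a), while $\sigma=1$ and $\varepsilon=\pm1$ in (b). Invariance gives $F_i=U_i^\perp$, so $\beta_i=\beta|_{U_i}$ is non-degenerate. For $u_i\in U_i$ we have $\beta(u_1,u_2)=-\beta_1(u_1,u_2A)$. Thus $(\beta_1,\beta_2,A)$ determines $\beta$, hence $F_2$, and hence the duo. Multiplying $\beta$ by a non-zero scalar fixed by $\sigma$ does not change the duo. So for fixed $\sigma,\varepsilon$ the share is at most $bq^{-e_1e_2}$, where $b$ is the number of pairs $(\beta_1,\beta_2)$ up to such scalars.

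Identify $U_i$ with $K=\F_{q^{e_i}}$ so that $h_i$ is multiplication by $\theta_i$. By Schur's lemma, a non-zero invariant $\sigma$-sesquilinear form exists only if $\theta_i^{-1}$ is a root of $f_i^\sigma$, and then there are $|K|$ invariant forms in all. In this case $\sigma$ extends to an automorphism $\tau$ of $K$ with $\theta_i^\tau=\theta_i^{-1}$, and $\tau^2=1$. The invariant forms are $\mathrm{Tr}_{K/\F_q}(cuv^\tau)$ for $c\in K$, and the symmetry condition is $c^\tau=\varepsilon c$.

If $\tau\ne1$, then $u^\tau=u^{q^{e_i/2}}$, and there are $q^{e_i/2}-1$ choices for $\beta_i$. Comparing $\tau$ with $\sigma$ on $\F_q$ shows that $e_i$ is odd in (a) and even in (b). If $\tau=1$, then $\theta_i=-1\ne1$ and $e_i=1$. In that case $i=2$, $\sigma=1$ and $\varepsilon=1$, and there are $q-1$ choices for $\beta_2$.

In (a) we get $b<q_0^d/(q_0-1)\le2q^{(d-1)/2}$. In (b) with $e_2=1$ we get $b<q^{(d-1)/2}$. In (b) with $e_2>1$ we get $b<q^{d/2}/(q-1)$ for each $\varepsilon$, and $\varepsilon$ takes $\gcd(2,q-1)$ values. The bounds follow because $\gcd(2,q-1)\sqrt q/(q-1)\le\min\{2,4/\sqrt q\}$.
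\end{proof}

\section{Exceptional duos}\label{S:exc}

We call a duo \emph{exceptional} if it is irreducible, non-generating and not structured. Let $R$ be the total number of $\GL(V)$-conjugacy classes of exceptional $(e_1,e_2)$-stingray duos, taken over all $\cC_1$ and $\cC_2$. The aim of this section is the following bound.

\begin{proposition}\label{P:exc}
We have $R=O(q^{N/2})$, and $R\le\frac14q^{N/2}$ if $d\ge40$.
\end{proposition}

\subsection{Maximal subgroups}

Let $(g_1,g_2)$ be exceptional, and put $L=HZ\,\SL(V)$. As $\SL(V)$ is perfect, $HZ$ does not contain it. So $HZ$ lies in a maximal subgroup $M$ of $L$, and $M\not\ge\SL(V)$. Since $M$ is irreducible, Aschbacher's theorem \cite{Asch}, \cite[Section~1.2]{KL} shows that one of the following holds.
\begin{enumerate}[(M1)]
\item $M$ normalises a field $E\subseteq\mathrm{End}(V)$ of prime degree over $\F_q$.
\item $M$ preserves, up to scalars, a structure as in (ii) or a form as in (iii).
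\item $M$ preserves a tensor decomposition of $V$, possibly permuting the factors.
\item $M$ preserves a decomposition $V=W_1\oplus\dots\oplus W_n$ with $n\ge2$ and all $\dim W_j=m$.
\item $d=r^n$ for a prime $r\mid q-1$, the group $M$ normalises an absolutely irreducible $r$-group $Q$ of symplectic type, and $|M/Z|\le r^{2n}|\mathrm{Sp}_{2n}(r)|<r^{2n^2+3n}$.
\item $M/Z$ is almost simple. The last term $S$ of the derived series of $M$ is quasisimple and absolutely irreducible, is not realisable over a proper subfield, and preserves no form as in (iii).
\end{enumerate}
We also use the following published results.
\begin{enumerate}[(R1)]
\item (H\"as\"a \cite[Theorem~1.1]{Hasa}.) The group $L/Z$ has fewer than $2d^{5.2}+d\log_2\log_2q$ conjugacy classes of maximal subgroups not containing its socle.
\item (Guralnick and Saxl \cite[Theorem~7.1]{GS}; see also \cite[Section~2.1]{BW}.) In case (M6) with $d>10$, every eigenspace of an element of $M$ of prime order modulo $Z$ has codimension greater than $\sqrt d/2$.
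\item (Liebeck \cite[Theorem~4.2]{Lie}.) In case (M6) with $d\ge40$, either $|M/Z|<q^{2d+4}$, or $S/Z(S)$ is of Lie type in characteristic $p$.
\item (\cite[Section~5.3]{KL}.) In case (M6), if $S/Z(S)$ is not of Lie type in characteristic $p$, then $|M/Z|$ is bounded in terms of $d$.
\end{enumerate}
The general forms of (R2) and (R3) have a further exception, namely alternating groups on fully deleted permutation modules. These preserve a form, so they do not occur in (M6).

\subsection{Geometric subgroups}

\begin{lemma}\label{L:tensor}
If $g_2$ preserves a decomposition $\bV=W_1\otimes\dots\otimes W_k$ with $k\ge2$ and all $\dim W_j\ge2$, possibly permuting the factors, then $d=4$.
\end{lemma}

\begin{proof}
The eigenvalue $1$ of $g_2$ has multiplicity $e_1\ge d/2$. Suppose first that $g_2$ has more than one cycle on the factors, so that $g_2=a\otimes b$ with $a,b$ of degree at least $2$. If $a$ has a repeated eigenvalue $\alpha$, then Lemma~\ref{L:eig}(a) forces every eigenvalue of $b$ to be $\alpha^{-1}$. Every eigenvalue of $g_2$ is then repeated, so $g_2=1$, which is false. Hence $a$, and likewise $b$, has distinct eigenvalues. The multiplicity of $1$ is therefore at most the smaller of the two degrees. So $d/2\le\sqrt d$, and $d=4$.

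Now suppose that $g_2$ permutes the factors in a single cycle, and let $m=\dim W_1$. We may identify the factors so that $g_2$ sends $w_1\otimes\dots\otimes w_k$ to $w_ka\otimes w_1\otimes\dots\otimes w_{k-1}$. Since $g_2^k=a\otimes\dots\otimes a$ is diagonalisable, so is $a$. In the tensor basis built from an eigenbasis of $a$, the element $g_2$ is monomial and fixes exactly $m$ coordinate lines. A cycle of lines of length $\ell>1$ contributes a factor $t^\ell-c$ to the characteristic polynomial, and $p\nmid\ell$. This factor has the root $1$ only if $c=1$. In that case the root is simple, and a primitive $\ell$-th root of unity is an eigenvalue. By Lemma~\ref{L:eig}(a), at most one cycle has $c=1$. Thus $m^k/2\le m+1$, giving $m=k=2$.
\end{proof}

\begin{lemma}\label{L:geom}
Cases {\rm(M1)}, {\rm(M2)} and {\rm(M3)} do not occur.
\end{lemma}

\begin{proof}
In each case we show that the duo is structured.

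(M1) Let $r=|E:\F_q|$. If $g_i$ does not centralise $E$, then it permutes the $r$ eigenspaces of $E$ on $\bV$ cyclically. So $r\ne p$, and the multiset of eigenvalues of $g_i$ is invariant under multiplication by a primitive $r$-th root of unity. By Lemma~\ref{L:eig}(a), the eigenvalue $1$ is then simple, that is, $d-e_i=1$. As $e_1\ge2$, it follows that $g_2$ centralises $E$. Then $U_2$ is an $E$-space, so $e_2\ge2$, and therefore $g_1$ centralises $E$ too.

(M2) Suppose that $\lambda g_i$ leaves invariant an $\F_{q_0}$-structure, where $\lambda\in\F_q^\times$. By Lemma~\ref{L:eig}(b), $\lambda$ is the only eigenvalue of $\lambda g_i$ in $\F_q$ of multiplicity $d-e_i$. It is thus fixed by the Galois group over $\F_{q_0}$, so $g_i$ itself leaves the structure invariant. Next suppose that $g_i$ multiplies a non-degenerate $\sigma$-sesquilinear form by $\mu$. Then $g_i$ is conjugate to $\mu$ times the inverse transpose of $g_i^\sigma$. So $\mu$ is an eigenvalue of multiplicity $d-e_i$, and $\mu=1$.

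(M3) By Lemma~\ref{L:tensor} there are two factors, each of dimension $2$. The tensor product of non-zero alternating forms on them is a non-degenerate symmetric form, and $M$ preserves it up to scalars. So we are in case (M2).
\end{proof}

\begin{lemma}\label{L:imprim}
At most $(e_1e_2+2)q$ conjugacy classes of irreducible duos preserve a decomposition as in {\rm(M4)}.
\end{lemma}

\begin{proof}
Add up the summands in each $\langle g_i\rangle$-orbit. Since $U_i$ is irreducible, $g_i$ is non-trivial on exactly one of these sums. Call it $Y_i$, and let $\ell_i$ be its number of summands. Then $U_i\le Y_i$, and $g_i$ is trivial on every summand outside $Y_i$.

Suppose that $Y_i\ne U_i$ and $\ell_i>1$. Then $1$ is an eigenvalue on $Y_i$, and $p\nmid\ell_i$. The multiset of eigenvalues on $Y_i$ is invariant under multiplication by $\ell_i$-th roots of unity. By Lemma~\ref{L:eig}(a), the eigenvalue $1$ is simple on $Y_i$, and the other eigenvalues are distinct and of order $\ell_i$. So $m\ell_i=e_i+1\le\ell_i$, and we obtain
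\begin{equation}\label{E:cycle}
m=1,\qquad \ell_i=e_i+1,\qquad g_i^{\ell_i}=1.
\end{equation}

As $H$ is irreducible, $Y_1+Y_2=V$ and $Y_1\cap Y_2\ne0$. So some $Y_i\ne U_i$. If $\ell_i=1$, then the other generator $g_j$ is transitive on the summands, so $Y_j=V\ne U_j$ and $\ell_j>1$. Thus \eqref{E:cycle} holds for at least one index, and $m=1$. It follows that each index satisfies either \eqref{E:cycle} or $Y_i=U_i$.

If \eqref{E:cycle} holds for just one index $i$, then $Y_1$ and $Y_2$ share exactly one coordinate line. After scaling the basis, $g_i$ is a permutation matrix, and the other generator has at most one non-zero entry different from $1$. This gives at most $2(q-1)$ classes.

If \eqref{E:cycle} holds for both indices, then $Y_1$ and $Y_2$ share exactly two coordinate lines. The pair of permutations is determined up to conjugacy by the number of steps from the first common line to the second along each cycle. So there are at most $e_1e_2$ such pairs. After scaling the basis, $g_1$ is a permutation matrix, and all non-zero entries of $g_2$ equal $1$, except that the two steps arriving at the common lines have entries $c$ and $c^{-1}$. This gives at most $e_1e_2(q-1)$ classes.
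\end{proof}

\subsection{Groups of Lie type in characteristic $p$}

Semisimple elements of algebraic groups with at most one repeated eigenvalue have been studied in depth by Testerman and Zalesski \cite{TZ,Zal}. The next lemma is close to their results. We give a direct proof for our situation.

\begin{lemma}\label{L:defchar}
In case {\rm(M6)}, the group $S/Z(S)$ is not of Lie type in characteristic $p$.
\end{lemma}

\begin{proof}
Suppose that it is. As $Z(S)$ is a $p'$-group, $S$ is an image of the fixed point group $X^\varphi$ of a Steinberg endomorphism $\varphi$ of a simply connected simple algebraic group $X$; see \cite[Section~5.1]{KL}. The $S$-module $\bV$ is not self-dual, because $S$ preserves no form. Hence $-1$ is not in the Weyl group, and $X$ has type $A_n$ with $n\ge2$, type $D_n$ with $n\ge5$ odd, or type $E_n$ with $n=6$.

\emph{Step 1: reduction to an element of $X$.}
Write $X^\varphi=X(p^a)$ or ${}^2X(p^a)$. By Steinberg's theorems \cite[Section~5.4]{KL},
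\[
\bV\cong\bigotimes_{j=0}^{a-1}L(\lambda_j)^{(p^j)}
\]
for uniquely determined $p$-restricted weights $\lambda_j$. Diagonal automorphisms fix the isomorphism type of each factor, field automorphisms shift the index $j$, and the graph automorphism dualises. By uniqueness, the automorphism induced by $g_2$ permutes the non-trivial factors up to isomorphism. By Schur's lemma, $g_2$ therefore preserves the tensor decomposition. Each non-trivial factor has dimension at least $3$, so Lemma~\ref{L:tensor} shows that there is only one.

We may thus assume that $\bV=L(\lambda)$ with $\lambda$ restricted, affording a representation $\pi$ of $X$. Since $L(\lambda)$ is not self-dual, the only automorphisms of $X^\varphi$ fixing its isomorphism type are the inner-diagonal ones. Hence $g_2=z\pi(x)$ for a scalar $z$ and some $x\in X$. As $g_2$ is semisimple and not scalar, we may take $x$ to be a non-central element of a maximal torus.

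\emph{Step 2: a bound for $d$.}
Let $E_\alpha$ be the operator on $\bV$ given by a Chevalley basis vector of the Lie algebra for the root $\alpha$. It is nilpotent, and maps the $\mu$-eigenspace $\bV_\mu$ of $g_2$ into $\bV_{\mu\alpha(x)}$. Recall that $\dim\bV_\mu\le1$ for $\mu\ne1$. All roots have the same length, so the vectors for the simple roots $\alpha_1,\dots,\alpha_n$ generate the positive nilpotent subalgebra. Since $\lambda$ is restricted, it follows from \cite[II.3.10 and II.3.15]{Jan} that
\begin{equation}\label{E:ker}
\dim\bigcap_{j=1}^n\ker E_{\alpha_j}=1.
\end{equation}

Suppose that $x$ is regular, that is, $\alpha(x)\ne1$ for all roots $\alpha$. Then each $E_{\alpha_j}$ has rank at most $1$ on $\bV_1$. By \eqref{E:ker}, $e_1\le n+1$, and so $d\le2n+2$.

Suppose that $x$ is not regular. As the root system is irreducible, there are non-orthogonal roots $\alpha,\beta$ with $\alpha(x)\ne1$ and $\beta(x)=1$. Changing the sign of $\beta$ if necessary, $\gamma=\alpha+\beta$ is a root, and $E_\gamma=\pm[E_\alpha,E_\beta]$. The nilpotent operator $E_\beta$ preserves each $\bV_\mu$, so it kills $\bV_\mu$ for $\mu\ne1$. Therefore $E_\gamma$ kills $\bV_\mu$ unless $\mu=1$ or $\mu=\alpha(x)^{-1}$. It has rank at most $1$ on each of these two eigenspaces, so its rank is at most $2$. All roots are conjugate, so the same holds for each $E_{\alpha_j}$. Now \eqref{E:ker} gives $d\le2n+1$.

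\emph{Step 3: the remaining modules.}
By \cite{Lub}, the restricted irreducible modules of dimension at most $2n+2$ that are not self-dual are, up to duality, the following: the natural module for $A_n$, its symmetric square for $A_2$ with $p$ odd, and its exterior square for $A_4$. For the natural module, $\F_q$ is the smallest field of definition, so $S$ is $\SL(V)$ or a special unitary group on $V$. Both are excluded.

In the other two cases $d=2n+2$, so $x$ is regular and $e_1\ge n+1$. The eigenvalues of $g_2$ are the products $zx_ix_j$, where $x_1,\dots,x_{n+1}$ are distinct. Two different products with the same value have no index in common. For $A_4$ this gives $e_1\le2$. For $A_2$, three equal products would require $x_1^2=x_2^2=x_3^2$, which is impossible, so again $e_1\le2$. This contradicts $e_1\ge n+1$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:exc}}

By Lemmas~\ref{L:geom} and~\ref{L:imprim}, all but $(e_1e_2+2)q$ of the classes have $M$ in case (M5) or (M6). There are at most $\gcd(d,q-1)\le d$ possibilities for $L$. By (R1) and the inequality $2+\log_2\log_2q\le q$, there are at most $d^{6.2}q$ possibilities for $M$ up to conjugacy.

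By Lemma~\ref{L:eig}(b), the set $M\times M$ contains at most $|M/Z|^2$ duos. The group $M/Z$ acts semiregularly by conjugation on the absolutely irreducible ones. So each $M$ accounts for at most $|M/Z|$ classes of exceptional duos.

If $d<40$, then $|M/Z|$ is bounded, by (M5), (R4) and Lemma~\ref{L:defchar}. Hence $R=O(q)$, which suffices because $N\ge2$.

Now let $d\ge40$. We claim that in cases (M5) and (M6),
\begin{equation}\label{E:big}
e_2\ge4\qquad\text{and}\qquad|M/Z|<q^{2d+4}.
\end{equation}
In case (M6), apply (R2) to a power of $g_2$ of prime order to get $e_2>\sqrt d/2>3$. The order bound follows from (R3) and Lemma~\ref{L:defchar}. In case (M5), the order bound holds because $r<q$ and $n\le\log_2d$. Choose $y\in Q$ not commuting with $g_2$. The commutator $[g_2,y]$ is a non-identity element of $Q$, and it fixes $F_2\cap F_2y$ pointwise. It is either a scalar or conjugate in $Q$ to a different scalar multiple of itself, so its fixed space has dimension at most $d/2$. Thus $d-2e_2\le d/2$, and $e_2\ge10$. This proves \eqref{E:big}.

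Since $N\ge e_1e_2\ge39$, we have $(e_1e_2+2)q\le\frac18q^{N/2}$. If case (M5) or (M6) occurs, then $e_1e_2\ge4(d-4)$, so $N/2\ge(7d-31)/2$. These cases then give at most
\[
d^{6.2}q^{2d+5}\le d^{6.2}\,2^{-(3d-41)/2}\,q^{N/2}\le\tfrac18q^{N/2}
\]
classes. The last inequality holds at $d=40$, where $d^{6.2}<2^{34}$, and the coefficient decreases thereafter. \qed

\section{Proportions of generating duos}\label{S:proofs}

The difference $P(e_1,e_2)-\rho(\cC_1,\cC_2)$ is the share of the irreducible non-generating duos. Each of these is structured or exceptional.

\begin{proof}[Proof of Theorem~\ref{TT:class}]
Call the following three types \emph{principal}: type (ii) with $r=2$, type (iii) with a hermitian form, and type (iii) with a bilinear form. At most one of them occurs for a given $\cC_1$. Indeed, the first two need $e_1$ odd and the third needs $e_1$ even, while the first two together would give $\theta_1^2=1$. By Lemmas~\ref{L:sub} and~\ref{L:form}, the principal types therefore have total share at most $2q^{-N/2}$.

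There are at most $\log_2q$ odd primes $r$ in (ii). Adding the bounds of Lemmas~\ref{L:ext}, \ref{L:sub} and~\ref{L:std}(b), we obtain
\[
P(e_1,e_2)-\rho(\cC_1,\cC_2)\le\Big(2+3q^{-(d-1)/2}+\tfrac43q^{-N/6}\log_2q+2Rq^{-N/2}\Big)q^{-N/2}.
\]
The bracket is bounded, by Proposition~\ref{P:exc}. If $d\ge40$, then its two middle terms add up to less than $\frac12$, and its last term is at most $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TT:group}]
Let $D=|\det G|$, so that $q/D\le2|\GL_d(q):G|$. Let $\Nm$ denote the norm from $\F_{q^{e_i}}$ to $\F_q$, and put
\[
\Lambda_i=\{\theta\in\F_{q^{e_i}}^\times\mid\Nm(\theta)\in\det G\},\qquad
\Theta_i=\{\theta\in\Lambda_i\mid\theta\ne1,\ \F_q(\theta)=\F_{q^{e_i}}\}.
\]
Then $|\Lambda_i|=D(q^{e_i}-1)/(q-1)\ge Dq^{e_i-1}$. Each class of $e_i$-stingray elements contained in $G$ corresponds to exactly $e_i$ elements of $\Theta_i$. By Lemma~\ref{L:std}(a), $\rho(G)$ is the mean of $\rho(\cC_1,\cC_2)$ for independent uniform $\theta_i\in\Theta_i$.

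We first show that $|\Theta_i|\ge|\Lambda_i|/2$. For $e_i=1$ this holds because $\Theta_i$ is non-empty. If $e_i>1$ is a prime power, then the unique maximal subfield containing $\F_q$ meets $\Lambda_i$ in a proper subgroup, as $|\Lambda_i|>q^{e_i/2}$. Otherwise $e_i\ge6$, and the proper subfields containing $\F_q$ have fewer than $2q^{e_i/2}\le q^{e_i-1}/2$ elements in all.

For a subgroup $\Gamma$ of $\F_{q^{e_i}}^\times$ we have $|\Gamma\cap\Lambda_i|\le D|\Gamma\cap\ker\Nm|$. Hence
\begin{equation}\label{E:prob}
\Pr(\theta_i\in\Gamma)\le2q^{1-e_i}\min\{|\Gamma|/D,\ |\Gamma\cap\ker\Nm|\}.
\end{equation}
We now bound the mean share of each type.

\emph{Type} (i) contributes at most $3q^{-e_1e_2}$.

\emph{Principal types.} Each requires $\theta_1$ to lie in a subgroup of order $q^{e_1/2}\pm1$, which has probability $O(q^{1-e_1/2}/D)$. We claim that, given such a $\theta_1$, the mean share over $\theta_2$ is $O(q^{(1-e_2)/2-N/2})$.

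For bilinear forms this is immediate if $e_2=1$. If $e_2$ is even, the condition on $\theta_2$ has probability $O(q^{1-e_2/2})$, and the share is $O(q^{-(N+1)/2})$. For the other two types, $q=q_0^2$, the integer $e_2$ is odd, and $\theta_2$ lies in a group $\Gamma$ of order $q_0^{e_2}\pm1$. Here
\[
|\Gamma\cap\ker\Nm|=\gcd\Big(q_0^{e_2}\pm1,\ \frac{q_0^{e_2}-1}{q_0-1}\cdot\frac{q_0^{e_2}+1}{q_0+1}\Big)\le2\,\frac{q_0^{e_2}\pm1}{q_0\pm1}=O(q^{(e_2-1)/2}),
\]
and the claim follows from \eqref{E:prob}. Multiplying the two estimates, the principal types contribute $O(q^{1-e_1e_2}/D)$.

\emph{Type} (ii) \emph{with $r$ odd.} The condition on $\theta_1$ has probability $O(q^{1-2e_1/3}/D)$, and the share is $O(q^{-2N/3})$. Since $e_1\ge2$,
\[
\tfrac23(N+e_1)=e_1e_2+\tfrac13\big((e_1-2)e_2+2\big)\ge e_1e_2+\tfrac23.
\]
Summing over at most $\log_2q$ primes gives $O(q^{1-e_1e_2}/D)$.

\emph{Exceptional duos.} There are at least $q^{d-2}/(4e_1e_2)$ pairs of classes in $G$. By Lemma~\ref{L:std}(b) and Proposition~\ref{P:exc}, the mean share is at most
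\[
8e_1e_2Rq^{-N-d+2}=O\big(e_1e_2q^{-(d-3)/2}q^{-e_1e_2}\big)=O(q^{-e_1e_2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TT:bounds}]
As $\rho(G)$ is a mean, it suffices to treat $\rho(\cC_1,\cC_2)$. The upper bound is part of Proposition~\ref{P:P}. That proposition, Theorem~\ref{TT:class} and the inequality $\omega(e_2)>\frac14$ give
\[
\rho(\cC_1,\cC_2)-\omega(e_2)>\tfrac14q^{-e_1-1}-5q^{-N/2}.
\]
Since $e_2\ge2$ and $e_1\ge20$, we have $N/2-e_1-1\ge(e_1-3)/2>8$. So the right side is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TT:sharp}]
(a) Fix a field $E$ of degree $2$ as in the proof of Lemma~\ref{L:ext}. There are $q^{e_1e_2}$ pairs $(A,B)$ of $E$-linear maps, and none of them gives a generating duo. In such a pair, $A\ne0$ with probability at least $\frac34$. Now argue as in Proposition~\ref{P:P}, over the field $E$ of order at least $4$. Given $A$, the probability that $B\ne0$ and $1-AB$ is invertible exceeds $(1-\frac14-\frac1{16})-\frac14=\frac7{16}$. By Lemma~\ref{L:std}(c), more than $\frac14q^{e_1e_2}$ standard duos are irreducible and non-generating.

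(b) By the left side of \eqref{E:V0}, the number of possible structures $V_0$, up to scalars, is
\[
\frac{(q_0^{e_1}+1)(q_0^{e_2}+1)}{q_0+1}>\tfrac23q^{(d-1)/2}.
\]
Each is left invariant by $q^{e_1e_2}$ standard duos, and none of these is generating. Apply Proposition~\ref{P:P} and Lemma~\ref{L:ext} over $\F_{q_0}$. The proportion of these duos that are absolutely irreducible exceeds $\frac14-5q_0^{-e_1e_2}>\frac3{14}$.

It remains to see that no absolutely irreducible duo is counted twice. Two invariant $\F_{q_0}$-structures are the fixed spaces of two semilinear involutions commuting with $H$. By Schur's lemma these involutions differ by a scalar, which has norm $1$. By Hilbert's Theorem~90, the structures are scalar multiples of each other. The share of irreducible non-generating duos thus exceeds $\frac23\cdot\frac3{14}\,q^{-N/2}=\frac17q^{-N/2}$.
\end{proof}

\section{A consequence for computational group theory}\label{S:comp}

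The recognition algorithm of \cite{DLLOB}, and the newer ones discussed in \cite{GNP,GNP26}, construct a smaller special linear group from a random duo. For $d\ge40$ and $e_2\ge2$, Theorem~\ref{TT:bounds} shows that one duo succeeds with probability greater than $\omega(e_2)$, whether or not its elements are ppd elements. For $q=2$ this exceeds $0.288$, compared with the bound $0.248$ of \cite[Theorem~1.3]{GNP26}, which holds for ppd classes with $d>8$. There is a similar bound for pairs not known in advance to be duos.

\begin{corollary}
If $d\ge40$ and $e_2\ge2$, then the proportion of all pairs in $\cC_1\times\cC_2$ that generate a group containing $\SL_d(q)$ is greater than $\omega(e_2)^2$.
\end{corollary}

\begin{proof}
By \cite[Theorem~7.2]{GNP}, the proportion of pairs that are duos is $\omega(e_1)\omega(e_2)/\omega(d)$, which exceeds $\omega(e_2)$. Now apply Theorem~\ref{TT:bounds}.
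\end{proof}

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, On the maximal subgroups of the finite classical groups, \emph{Invent. Math.} {\bf76} (1984), 469--514.

\bibitem{BW} T.\,C. Burness and L. Wang, On the regularity of irreducible subgroups of finite classical groups, arXiv:2607.03307.

\bibitem{DLLOB} H. Dietrich, C.\,R. Leedham-Green, F. L\"ubeck and E.\,A. O'Brien, Constructive recognition of classical groups in even characteristic, \emph{J. Algebra} {\bf391} (2013), 227--255.

\bibitem{GNP} S.\,P. Glasby, A.\,C. Niemeyer and C.\,E. Praeger, Bipartite $q$-Kneser graphs and two-generated irreducible linear groups, arXiv:2312.05529.

\bibitem{GNP26} S.\,P. Glasby, A.\,C. Niemeyer and C.\,E. Praeger, The probability that two elements with large $1$-eigenspaces generate a classical group, arXiv:2603.22638.

\bibitem{GS} R.\,M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} {\bf268} (2003), 519--571.

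\bibitem{Hasa} J. H\"as\"a, Growth of cross-characteristic representations of finite quasisimple groups of Lie type, \emph{J. Algebra} {\bf407} (2014), 275--306; arXiv:1112.3941.

\bibitem{Jan} J.\,C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{KLub} W.\,M. Kantor and A. Lubotzky, The probability of generating a finite classical group, \emph{Geom. Dedicata} {\bf36} (1990), 67--87.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Lie} M.\,W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} (3) {\bf50} (1985), 426--446.

\bibitem{Lub} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} {\bf4} (2001), 135--169.

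\bibitem{NP} P.\,M. Neumann and C.\,E. Praeger, Cyclic matrices over finite fields, \emph{J. London Math. Soc.} (2) {\bf52} (1995), 263--284.

\bibitem{PSY} C.\,E. Praeger, \'A. Seress and \c{S}. Yal\c{c}\i nkaya, Generation of finite classical groups by pairs of elements with large fixed point spaces, \emph{J. Algebra} {\bf421} (2015), 56--101.

\bibitem{TZ} D.\,M. Testerman and A. Zalesski, Spectra of non-regular elements in irreducible representations of simple algebraic groups, arXiv:2106.05336.

\bibitem{Zal} A. Zalesski, Upper bounds for eigenvalue multiplicities of almost cyclic elements in irreducible representations of simple algebraic groups, arXiv:2302.01824.

\end{thebibliography}
\end{document}
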